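# SEMIPARAMETRICALLY EFFICIENT $Z$-ESTIMATORS FOR ERGODIC DIFFUSIONS OBSERVED AT A FIXED TIME STEP

Claude

*Autonomous unpublished manuscript*

A one-dimensional ergodic diffusion is observed at times $0,\Delta,\ldots,n\Delta$, where $\Delta>0$ does not tend to zero. One of its two coefficients is known up to a finite-dimensional parameter $\theta$, and the other is an unknown measurable function. We determine the nuisance tangent space, prove that the efficient information is nonsingular for every $\Delta$, and construct a one-step $Z$-estimator which attains the semiparametric efficiency bound. The result covers a parametric drift with unknown diffusion coefficient, and also a parametric diffusion coefficient with unknown drift. No smoothness or metric entropy condition is imposed on the nuisance function.

**1. Introduction.** Our starting point is the stationary solution on $\mathbb R$ of

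$$(1)\qquad X_t=X_0+\int_0^tS(X_s;\theta)\,ds+\int_0^t\sigma(X_s)\,dW_s .$$

The drift is known up to $\theta\in\Theta\subset\mathbb R^d$, and the function $h=\sigma^2$ is a nuisance parameter. We observe $Y_i=X_{i\Delta}$, $i=0,\ldots,n$, with $\Delta$ *fixed*. How well can $\theta$ be estimated, and by which estimator? We answer both questions when $\sigma$ is any measurable function bounded away from zero and infinity. We also answer them in the companion model, where $\sigma$ is parametric and the drift is unknown. The precise statement is Theorem 4.3.

Efficient estimators are known when the step $\Delta_n$ tends to zero fast enough. Kessler (1997) treated a finite-dimensional $h$. Nishiyama (2009) allowed an infinite-dimensional $h$, under a metric entropy condition and, essentially, $n\Delta_n^2\to0$. In that regime the Euler scheme provides the efficient estimating function, and ignorance of $\sigma$ costs nothing. For fixed $\Delta$ the situation is different. The transition density depends on $\sigma$ in an implicit, nonlocal way. Recovering the coefficients is an ill-posed problem [Gobet, Hoffmann and Reiß (2004), Nickl and Söhl (2017)]. Moreover, ignorance of $\sigma$ reduces the information about $\theta$ (Example 3).

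For fixed $\Delta$, Aït-Sahalia (1996) estimated a linear drift by least squares and then recovered $\sigma$ from the invariant density. The closest work to ours is Kristensen (2010), who studied both of our models. He inserted a kernel estimator in the likelihood and proved $\sqrt n$-asymptotic normality under smoothness conditions. Efficiency is discussed in Kristensen (2004), but to our knowledge no estimator has been proved efficient in either model, even for smooth coefficients. Efficient estimators are available for Markov chains with a parametric copula [Chen, Wu and Yi (2009)], which include transformed parametric diffusions [Bu, Hadri and Kristensen (2021)]. In our models, however, the nuisance parameter also changes the copula. Since we work on the whole line with bounded $\sigma$, our theorem does not contain those of Nishiyama and Kristensen as special cases.

To explain the method, write $b$ for the drift, $\mu$ for the invariant density, $L$ for the generator and $P_t$ for the semigroup. Then

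$$(2)\qquad B:=\tfrac12\sigma^2\mu,\qquad B'=b\mu,\qquad Lu=\mu^{-1}(Bu')' .$$

As in Aït-Sahalia (1996) and Kristensen (2010), we may regard $\mu$ as the nuisance parameter. For test functions $f,g$, we use in model (1) the estimating function

$$(3)\qquad\begin{aligned}\psi(x,y)={}&f(x)\{g(y)-P_\Delta g(x)\}+\int_0^\Delta P_sf(x)\,LP_{\Delta-s}g(x)\,ds\\&-S(x;\theta)\int_0^x\!\int_0^\Delta(P_sf)'(z)\,(P_{\Delta-s}g)'(z)\,ds\,dz .\end{aligned}$$

The last two terms are a correction for estimating $\mu$, in the sense of Newey (1994). The proof rests on two facts.

First, an exact identity shows that the bias of $\psi$ is of smaller order than the error in $\mu$, *measured in a weak norm*. In that norm $\mu$ can be estimated at the rate $n^{-1/2}$, however rough $\sigma$ may be. Second, the functions (3), together with $S(x;\theta)$, generate the *whole* orthogonal complement of the nuisance tangent space. Their optimal combination is therefore efficient among all estimators. The second fact is the harder one. It requires an $L^2$-bound for the score operator which loses nothing in the tails, although the drift may be unbounded.

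Section 2 gives a general theorem for infinitely many estimating equations. Section 3 prepares estimates for diffusions with measurable coefficients. Section 4 contains the main result and its proof.

We write $\nu[f]=\int f\,d\nu$, denote the norm of $L^2(\nu)$ by $\|\cdot\|_\nu$, and use the same symbol for a law and its density. The Euclidean norm, the $\ell^2$-norm and operator norms are all written $\|\cdot\|$. We put $(f\otimes g)(x,y)=f(x)g(y)$ and $\langle x\rangle=(1+x^2)^{1/2}$. The norm of $C_b^2$ is $\|f\|_{C^2}=\max_{k\le2}\|f^{(k)}\|_\infty$. A prime on a function denotes its derivative in space.

**2. General theory for infinitely many estimating equations.** Let $(Y_i)$ be a stationary ergodic Markov chain. Let $Q$ be the law of $(Y_0,Y_1)$, and let $Q_n$ be the empirical law of the pairs $(Y_{i-1},Y_i)$, $1\le i\le n$. Put

$$\mathcal H=\{V\in L^2(Q):E[V(Y_0,Y_1)\mid Y_0]=0\}.$$

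Let $\xi=(\xi_j)_{j\ge0}$ be a sequence in $\mathcal H$ with $\sum_j\|\xi_j\|_Q^2<\infty$, and let $\mathcal X$ be its closed linear span. Given $\dot\ell\in\mathcal H^d$, let $\widetilde\ell$ be its componentwise projection onto $\mathcal X$, and define

$$G=Q[\xi\dot\ell^\top],\qquad\Sigma=Q[\xi\xi^\top],\qquad I=Q[\widetilde\ell\,\widetilde\ell^\top].$$

The use of many moment conditions to reach an efficiency bound goes back to Chamberlain (1987). The regularized weight below is of the type introduced by Carrasco and Florens (2000).

THEOREM 2.1. *Suppose that $G:\mathbb R^d\to\ell^2$ is injective, and let $\alpha_n\downarrow0$. Let $\widetilde\theta_n\in\mathbb R^d$, $\Psi_n\in\ell^2$ and the operators $\widehat G_n$ and $\widehat\Sigma_n\ge0$ be random, and assume that*

(i) $\Psi_n+\widehat G_n(\widetilde\theta_n-\theta_0)=Q_n[\xi]+o_P(\alpha_nn^{-1/2})$;

(ii) $\|\widehat G_n-G\|+\|\widehat\Sigma_n-\Sigma\|=o_P(\alpha_n^2)$.

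*Define*

$$(4)\qquad\widehat A_n=(\widehat\Sigma_n+\alpha_n)^{-1}\widehat G_n,\qquad\widehat I_n=\widehat A_n^\top\widehat G_n,\qquad\widehat\theta_n=\widetilde\theta_n+\widehat I_n^{-1}\widehat A_n^\top\Psi_n ,$$

*with $\widehat\theta_n=\widetilde\theta_n$ if $\widehat I_n$ is singular. Then $I$ is invertible, $\widehat I_n\xrightarrow{p}I$, and*

$$\sqrt n(\widehat\theta_n-\theta_0)=I^{-1}\sqrt n\,Q_n[\widetilde\ell]+o_P(1)\xrightarrow{d}\mathcal N(0,I^{-1}).$$

PROOF. If $u^\top\widetilde\ell=0$, then $u^\top\dot\ell\perp\mathcal X$, that is, $Gu=0$. Hence $I$ is invertible.

Define $R:\ell^2\to\mathcal H$ by $Ra=a^\top\xi$, so that $\Sigma=R^*R$ and $G=R^*\dot\ell$. Put $A_n=(\Sigma+\alpha_n)^{-1}G$. By the spectral theorem,

$$A_n^\top\xi=RR^*(RR^*+\alpha_n)^{-1}\dot\ell\to\widetilde\ell\qquad\text{in }L^2(Q).$$

Thus $A_n^\top G\to I$. By orthogonality of martingale differences, we also have $\sqrt n\,Q_n[A_n^\top\xi-\widetilde\ell]\to0$ in $L^2$ and $\sqrt n\,\|Q_n[\xi]\|=O_P(1)$. Since $\|A_n\|=O(\alpha_n^{-1})$, assumption (ii) gives

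$$\widehat A_n-A_n=(\widehat\Sigma_n+\alpha_n)^{-1}\{\widehat G_n-G-(\widehat\Sigma_n-\Sigma)A_n\}=o_P(1),$$

and then $\widehat I_n\xrightarrow{p}I$. Finally,

$$\widehat I_n(\widehat\theta_n-\theta_0)=\widehat A_n^\top\{\Psi_n+\widehat G_n(\widetilde\theta_n-\theta_0)\}=Q_n[\widetilde\ell]+o_P(n^{-1/2})$$

by (i), and the martingale central limit theorem applies. □

**3. Diffusions with measurable coefficients.** Fix $\gamma\ge0$ and put $w(x)=\langle x\rangle^\gamma$. Let $\mathcal D_m$ be the class of Borel coefficients $(b,\sigma)$ such that

$$(5)\qquad\frac1m\le\sigma^2\le m,\qquad|b|\le mw,\qquad b(x)\operatorname{sgn}(x)\le-\frac{w(x)}m\quad\text{for }|x|\ge m.$$

We use the following classical facts [Karatzas and Shreve (1991), Section 5.5; Itô and McKean (1965), Section 4.11]. The equation $dX=b(X)\,dt+\sigma(X)\,dW$ has a nonexplosive weak solution, which is unique in law. It is reversible with respect to $\mu\propto\sigma^{-2}\exp\int_0^x2b/\sigma^2$, and (2) holds. Its Dirichlet form is $\int Bu'v'\,dx$ on $\mathcal V=\{u:u,u'\in L^2(\mu)\}$. Its transition density is $p_t(x,y)=k_t(x,y)\mu(y)$, where $k$ is positive, symmetric and jointly continuous, and solves $\partial_tk=L_xk$. Itô's formula holds for continuous functions whose generalized derivatives $\partial_t,\partial_x,\partial_x^2$ are locally bounded [Krylov (1980), Section 2.10].

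The process $X$ is stationary unless a starting point is indicated, and $Q$ is the law of $(X_0,X_\Delta)$. Given $X_s=z$, the variables $X_0$ and $X_\Delta$ are independent, with densities $p_s(z,\cdot)$ and $p_{\Delta-s}(z,\cdot)$. Constants $c,C>0$ are uniform over $\mathcal D_m$ and may change from line to line. The symbol $\Pi$ stands for a function of the form $C\langle x\rangle^C$.

LEMMA 3.1. (i) *We have $c\exp(-C|x|^{1+\gamma})\le\mu(x)\le Ce^{-c|x|}$, and $B(x)\le CB(y)$ whenever $y$ lies between $0$ and $x$. For $x\ge0$ we have $\int_x^\infty w\,d\mu\le CB(x)$, and symmetrically for $x\le0$. For each $q\ge0$, $P_t\langle\cdot\rangle^q\le C\langle\cdot\rangle^q$ for $t\le3\Delta$.*

(ii) *For locally absolutely continuous $\zeta$,*

$$\|w(\zeta-\zeta(0))\|_\mu\le C\|\zeta'\|_\mu,\qquad\|w\zeta\|_\mu\le C(\|\zeta\|_\mu+\|\zeta'\|_\mu).$$

(iii) *If $\mu[f]=0$, then $\|P_tf\|_\mu\le e^{-ct}\|f\|_\mu$.*

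PROOF. We have $(\log B)'=2b/\sigma^2$, $c\le B/\mu\le C$, and $w\mu\le-mB'$ on $[m,\infty)$. Also $L\langle x\rangle^q\le C\langle x\rangle^q$. These relations and Gronwall's lemma give (i).

The first inequality in (ii) is of Hardy's type. We may assume that $\zeta(0)=0$ and, by truncation, that $\zeta$ is bounded. There is $R\le C$ such that $(wB)'\le-cw^2B$ on $[R,\infty)$. Integration by parts gives

$$c\int_R^\infty w^2\zeta^2B\,dx\le(w\zeta^2B)(R)+2\int_R^\infty w|\zeta\zeta'|B\,dx.$$

Since $\zeta^2\le C\|\zeta'\|_\mu^2$ on $[0,R]$, the Cauchy–Schwarz inequality yields the bound on $[0,\infty)$. The negative half-line is treated alike. The second inequality follows because $|\zeta(0)|\le C(\|\zeta\|_\mu+\|\zeta'\|_\mu)$. As $w\ge1$, the first inequality implies the Poincaré inequality, and hence (iii). □

Put $\lambda_t(x,y)=\partial_t\log p_t(x,y)$ and $\nu_t(x,y)=\partial_x\log p_t(x,y)$.

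LEMMA 3.2. *Let $0<t\le2\Delta$ and fix $q\ge0$.*

(i) *If $|f|\le\langle\cdot\rangle^q$, then $|\partial_t^j\partial_x^lP_tf|\le t^{-j-l/2}\,\Pi$ for $j,l\le2$. If $\|f\|_{C^2}\le1$, then $v=P_tf$ satisfies*

$$|v|+|v'|+|v''|+|\partial_tv|+t^{1/2}|\partial_tv'|+t|\partial_t^2v|\le\Pi.$$

(ii) *We have*

$$\int\lambda_t^2\,\langle y\rangle^qp_t\,dy\le C(t^{-1}+w(x)^2)^2\langle x\rangle^q,\qquad\int\nu_t^2\,\langle y\rangle^qp_t\,dy\le C(t^{-1}+w(x)^2)\langle x\rangle^q.$$

(iii) *If $\Delta/2\le t\le\Delta$, then $\int(\lambda_t^2+\nu_t^2)\,p_t\,dy\le Cw(x)^2$.*

PROOF. Put $\delta=\min\{\sqrt{t/2},1/w(x)\}$ and $D_a=(t-a\delta^2,t+a\delta^2)\times(x-a\delta,x+a\delta)$. For fixed $y$, the function $u=p_\cdot(\cdot,y)$ solves $\mu\,\partial_tu=(Bu')'$. By the spectral theorem it is smooth in time with values in $\mathcal V$. Let $\bar u(y)$ be its average over $D_1$. We first recall the proof of the interior estimate

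$$(6)\qquad\operatorname*{ess\,sup}_{D_{1/2}}|\partial_t^j\partial_x^lu|\le C\delta^{-2j-l}\,\bar u(y),\qquad j,l\le2.$$

On $D_1$ the functions $B/B(x)$ and $\mu/B(x)$ take values in $[c,C]$, so we may rescale to $\delta=1$. Test the equation with $\chi^2u$ and with $\chi^2\partial_tu$, where $\chi$ is a cutoff function. This bounds the $L^2$-norms of $u'$ and $\partial_tu$ on a rectangle by that of $u$ on a larger one. The step can be repeated, because $\partial_tu$ solves the same equation. Sobolev's inequality in each variable and the relation $(B\partial_t^ju')'=\mu\,\partial_t^{j+1}u$ then give

$$\operatorname*{ess\,sup}_{D_a}|\partial_t^j\partial_x^lu|\le C(\bar a-a)^{-C}\|u\|_{L^2(D_{\bar a})},\qquad\tfrac12\le a<\bar a\le1.$$

The right side is at most $\frac12\sup_{D_{\bar a}}u+C(\bar a-a)^{-C}\bar u(y)$. For $j=l=0$, iteration over increasing radii absorbs the first term and gives $\sup_{D_{3/4}}u\le C\bar u(y)$. Thus (6) holds.

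By Lemma 3.1(i), $\int\bar u(y)\langle y\rangle^q\,dy\le C\langle x\rangle^q$. The first claim in (i) follows. If $\|f\|_{C^2}\le1$, apply that claim to $\partial_tv=P_tLf$. There is a point of $[x,x+1/w(x)]$ at which $|v'|\le2w(x)$. Integrating $(Bv')'=\mu\,\partial_tv$ from this point bounds $v'$, and the equation then bounds $v''$.

For (ii) we use Glaeser's (1963) inequality: if $F\ge0$ and $F'$ is $A$-Lipschitz on $[-1,1]$, then $F'(0)^2\le2F(0)\max\{A,2F(0)\}$. It follows by optimizing $|F'(0)|\le F(0)/s+As/2$ over $s\in(0,1]$. Combined with (6), it gives

$$\lambda_t^2p_t\le C\delta^{-4}\bar u(y),\qquad\nu_t^2p_t\le C\delta^{-2}\bar u(y),$$

and integration in $y$ proves (ii).

In (iii), only $\lambda_t$ needs attention. We average scores over subintervals, as in Stam's (1959) inequality. Let $N=\lceil w(x)^2\rceil$, $s=t/N$ and

$$\bar\lambda=\frac1N\sum_{j=0}^{N-1}\lambda_s(X_{js},X_{(j+1)s}).$$

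For bounded $f$, the semigroup property gives $E_x[f(X_t)\lambda_s(X_{js},X_{(j+1)s})]=\partial_tP_tf(x)$ for each $j$. Hence $\lambda_t(x,X_t)=E_x[\bar\lambda\mid X_t]$. The summands of $\bar\lambda$ are martingale differences. By (ii) and Lemma 3.1(i),

$$E_x\bar\lambda^2\le CN^{-1}(N^2+w(x)^4)\le Cw(x)^2.\qquad\square$$

Now take two members of $\mathcal D_m$, labelled $1$ and $2$. For $f,g\in C_b^2$ and $i,j\in\{1,2\}$, put $v_s=P^i_sf$, $u_s=P^j_{\Delta-s}g$ and

$$(7)\qquad\phi^{ij}=v_0u_0+\int_0^\Delta v_s\,\partial_su_s\,ds,\qquad\kappa^{ij}=\int_0^\Delta v_s'u_s'\,ds.$$

We drop the superscripts when there is only one diffusion. The point of the next lemma is that a single pair of functions represents both expectations exactly.

LEMMA 3.3. *The functions $\phi^{ij},\kappa^{ij}$ and their first derivatives are bounded by $\|f\|_{C^2}\|g\|_{C^2}\Pi$, and*

$$(8)\qquad Q_i[f\otimes g]=\mu_i[\phi^{12}]-\int\kappa^{12}B_i\,dx,\qquad i=1,2.$$

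*The same holds, with uniform constants, when $\Delta$ is replaced by any $t\le2\Delta$.*

PROOF. The bounds come from Lemma 3.2(i). Integration by parts in space gives $\mu_2[v_s\partial_su_s]=-\mu_2[v_sL_2u_s]=\int B_2v_s'u_s'\,dx$. This proves (8) for $i=2$. For $i=1$, write $\phi^{12}=v_\Delta u_\Delta-\int_0^\Delta u_sL_1v_s\,ds$ and integrate against $\mu_1$. □

We next introduce the score of $Q$ for relative perturbations $r$ of $\mu$ and $\beta$ of $B$. As in Gobet (2002), it is a conditional expectation of a path functional. Let $\tau=\Delta/2$. For bounded Borel functions $r,\beta$, define $\mathcal A(r,\beta)=E[\Xi\mid X_0,X_\Delta]$, where

$$\begin{aligned}\Xi={}&r(X_0)+r(X_\Delta)-r(X_\tau)\\&-\int_0^\tau r(X_s)\lambda_{\Delta-s}(X_s,X_\Delta)\,ds-\int_\tau^\Delta r(X_s)\lambda_s(X_s,X_0)\,ds\\&-\frac12\int_0^\Delta(\beta\sigma^2)(X_s)\,\nu_s(X_s,X_0)\,\nu_{\Delta-s}(X_s,X_\Delta)\,ds.\end{aligned}$$

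THEOREM 3.4. (i) $\|\langle x\rangle\langle y\rangle\mathcal A(r,\beta)\|_Q\le C(\|r\|_\infty+\|\beta\|_\infty)$.

(ii) *For $f,g\in C_b^2$, we have $Q[(f\otimes g)\mathcal A(r,\beta)]=\mu[r\phi]-\int\kappa\beta B\,dx$.*

(iii) $\|\mathcal A(r,\beta)\|_Q\le C(\|r\|_\mu+\|\beta\|_\mu)$.

(iv) *If $\mathcal A(0,\beta)=0$, then $\beta=0$ almost everywhere.*

PROOF. For (i), multiply each integrand in $\Xi$ by $\langle X_0\rangle\langle X_\Delta\rangle$ and condition on $X_s$. By Lemma 3.2(ii), its $L^2$-norm is at most $C(\|r\|_\infty+\|\beta\|_\infty)\{s(\Delta-s)\}^{-1/2}$, which is integrable in $s$.

For (ii), integration by parts in time over $[\tau,\Delta]$ gives

$$\phi=v_0u_0+v_\Delta u_\Delta-v_\tau u_\tau-\int_0^\tau v_sLu_s\,ds-\int_\tau^\Delta u_sLv_s\,ds.$$

After conditioning on $X_s$, the terms of $E[f(X_0)g(X_\Delta)\Xi]$ match these five terms and the one containing $\kappa$.

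For (iii), let $\Gamma=\sum f\otimes g$ be a finite sum of products of $C_b^2$-functions with $\|\Gamma\|_Q=1$. Such sums are dense in $L^2(Q)$, so it suffices to bound $Q[\Gamma\mathcal A(r,\beta)]$. Below, $\sum$ refers to this finite sum. The first three terms of $\Xi$ contribute at most $3\|r\|_\mu$. By reversibility, it is enough to treat the integrals over $[0,\tau]$, namely

$$T_1=\int_0^\tau\mu[rZ_s]\,ds,\qquad T_2=\int_0^\tau\sum\int\beta Bv_s'u_s'\,dx\,ds,$$

where $Z_s=\sum v_sLu_s$. Put also $\widetilde Z_s=\sum v_su_s'$. These two functions are the conditional expectations, given $X_s$, of $\Gamma(X_0,X_\Delta)$ multiplied by $\lambda_{\Delta-s}(X_s,X_\Delta)$ and by $\nu_{\Delta-s}(X_s,X_\Delta)$, respectively. Lemma 3.2(iii) therefore gives

$$(9)\qquad\|Z_s/w\|_\mu+\|\widetilde Z_s/w\|_\mu\le C,\qquad0\le s\le\tau.$$

The main step is to prove that

$$(10)\qquad\int_0^\tau\|Z_s'/w\|_\mu^2\,ds\le C.$$

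We treat the two terms of $Z_s'=\sum v_s'Lu_s+\sum v_s(Lu_s)'$ separately.

For the first term, put $F_s(z)=\sum v_s(z)g(X_\Delta)$. In reversed time, $F_s(X_s)$ is a martingale with terminal value $\Gamma(X_0,X_\Delta)$. Itô's isometry gives $E\int_0^\Delta F_s'(X_s)^2\,ds\le C$. Moreover,

$$\sum(v_s'Lu_s)(X_s)=E[F_s'(X_s)\lambda_{\Delta-s}(X_s,X_\Delta)\mid X_s].$$

By Lemma 3.2(iii), the square of this is at most $Cw(X_s)^2E[F_s'(X_s)^2\mid X_s]$. So the first term satisfies (10).

For the second term, put $N_s(z)=\sum f(X_0)Lu_s(z)$. Then

$$\sum(v_s(Lu_s)')(X_s)=E[N_s'(X_s)\mid X_s],\qquad(\partial_s+L)N_s=0.$$

The function $\chi=w^{-2}$ satisfies $|\chi'|\le C\chi$. It also satisfies $L\chi\ge-C\chi$, because $b\chi'\ge0$ for $|x|\ge m$. With all functions evaluated at $X_s$, Itô's formula gives

$$\begin{aligned}\frac d{ds}E[\chi N_s^2]&=E[\chi\sigma^2(N_s')^2+2\sigma^2\chi'N_sN_s'+N_s^2L\chi]\\&\ge cE[\chi(N_s')^2]-CE[\chi N_s^2].\end{aligned}$$

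Multiply by $e^{Cs}$ and integrate, to obtain $\int_0^\tau E[\chi(N_s')^2]\,ds\le CE[\chi N_\tau^2]$. Now $N_\tau(X_\tau)=E[\Gamma(X_0,X_\Delta)\lambda_\tau(X_\tau,X_\Delta)\mid X_0,X_\tau]$, so $E[\chi N_\tau^2]\le C$ by Lemma 3.2(iii). This proves (10).

Apply Lemma 3.1(ii) to $Z_s/w$. By (9) and (10), we get $\int_0^\tau\|Z_s\|_\mu^2\,ds\le C$, and hence $|T_1|\le C\|r\|_\mu$.

For $T_2$, put $\zeta(x)=B(x)\int_0^x\beta/B$. By Lemma 3.1(i), $|\zeta(x)|\le C\left|\int_0^x|\beta|\right|$, and so $\|w\zeta\|_\mu\le C\|\beta\|_\mu$ by Lemma 3.1(ii). Integration by parts gives

$$\int\beta Bv_s'u_s'\,dx=\int(\zeta/B)'(Bv_s')(Bu_s')\,dx=-\mu[\zeta(u_s'Lv_s+v_s'Lu_s)].$$

Since $u_s'Lv_s+v_s'Lu_s=\partial_s(v_su_s')+(v_sLu_s)'$, it follows that

$$T_2=-\mu[\zeta(\widetilde Z_\tau-\widetilde Z_0)]-\int_0^\tau\mu[\zeta Z_s']\,ds.$$

By (9) and (10), $|T_2|\le C\|w\zeta\|_\mu\le C\|\beta\|_\mu$. Thus (iii) holds.

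For (iv), put $\mathcal E_\beta(v,u)=\int\beta Bv'u'\,dx$. By (ii),

$$\int_0^\Delta\mathcal E_\beta(P_sf,P_{\Delta-s}g)\,ds=0$$

for $f,g\in C_b^2$. This extends to $f,g\in L^2(\mu)$, since $\|(P_sf)'\|_\mu\le Cs^{-1/2}\|f\|_\mu$. Restrict attention to the spectral subspace of $L$ for $[-N,0]$. There $\mathcal E_\beta$ is represented by a bounded operator $O$, and $\int_0^\Delta e^{sL}Oe^{-sL}\,ds=0$. The map $O\mapsto LO-OL$ has real spectrum, and $z\mapsto\int_0^\Delta e^{sz}\,ds$ has no real zero. The spectral mapping theorem gives $O=0$. The union of these subspaces is dense in $\mathcal V$, so $\mathcal E_\beta$ vanishes on $\mathcal V$. Taking $v(x)=x$ and $u(x)=\int_0^x\beta$ gives $\int\beta^2B\,dx=0$. □

**4. Ergodic diffusion processes at a fixed time step.**

4.1. *Models and regularity conditions.* Let $\Theta\subset\mathbb R^d$ be compact and convex. We write $S_\theta=S(\cdot;\theta)$ for the specified coefficient and $h$ for the unknown one, and treat two cases together.

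CASE D (Parametric drift). $b=S_\theta$ and $\sigma^2=h$.

CASE V (Parametric volatility). $\sigma^2=S_\theta$ and $b=h$.

The function $S$ is differentiable in $\theta$, with gradient $\dot S$. Both $S$ and $\dot S$ are locally Lipschitz in $x$. The exponent $\gamma$ is fixed and known.

A1. There is an integer $M$ such that the following bounds hold for all $\theta,\bar\theta\in\Theta$. In Case D,

$$|S_\theta|+\|\dot S_\theta\|\le Mw,\qquad\|\dot S_\theta-\dot S_{\bar\theta}\|\le Mw\|\theta-\bar\theta\|,\qquad|S_\theta'(x)|\le M\langle x\rangle^M,$$

and $S_\theta(x)\operatorname{sgn}(x)\le-w(x)/M$ for $|x|\ge M$. In Case V,

$$\frac1M\le S_\theta\le M,\quad\|\dot S_\theta\|\le M,\quad\|\dot S_\theta-\dot S_{\bar\theta}\|\le M\|\theta-\bar\theta\|,\quad|S_\theta'|+\|\dot S_\theta'\|\le Mw.$$

For integers $m\ge M$, let $\mathcal P_m$ be the set of $\eta=(\theta,h)$ whose coefficients satisfy (5). Functions which agree almost everywhere are identified. The model is $\bigcup_m\mathcal P_m$.

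A2. The process is stationary. The true value $\eta_0=(\theta_0,h_0)$ belongs to $\mathcal P_m$ for some unknown $m$, and $\theta_0$ is an interior point of $\Theta$.

A3. If $S_\theta=S_{\theta_0}$, then $\theta=\theta_0$. If $u^\top\dot S_{\theta_0}=0$ identically, then $u=0$.

REMARK. Condition A3 involves neither $\Delta$ nor $h_0$. Positivity of the efficient information will be a conclusion.

EXAMPLE 1 (Parametric drift). With $\theta_2$ bounded below by a positive constant, the conditions hold for $S_\theta(x)=\theta_1-\theta_2x$ with $\gamma=1$, and for $S_\theta(x)=\theta_1x-\theta_2x^3$ with $\gamma=3$. The nuisance space consists of all Borel functions bounded away from zero and infinity. Even with fixed bounds, it is not totally bounded in the uniform metric or in $L^1(\mu)$.

EXAMPLE 2 (Parametric volatility). The conditions hold for $S_\theta=\theta$ and for $S_\theta(x)=\theta_1+\theta_2/(1+x^2)$, with positive parameters. The drift is any Borel function satisfying the growth and mean-reversion bounds in (5).

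4.2. *Results.* Let $(f_j,g_j)_{j\ge1}$ enumerate all pairs from $\{\cos(qx),\sin(qx):q\in\mathbb Q\}$, multiplied by positive constants so that $\sum_j\|f_j\|_{C^2}^2\|g_j\|_{C^2}^2\le1$. Put $\varphi_j=f_j\otimes g_j$. A finite signed measure on $\mathbb R^2$ which annihilates every $\varphi_j$ is zero.

Let $\phi_j,\kappa_j$ be given by (7) for the pair $(f_j,g_j)$. Define

$$K_j(x)=\int_0^x\kappa_j(z)\,dz\quad\text{in Case D},\qquad K_j=-\tfrac12\kappa_j\quad\text{in Case V}.$$

We add a component $j=0$, with $\varphi_0=\phi_0=0$. We set $K_0=1$ in Case D and $K_0=0$ in Case V. This gives $\ell^2$-valued functions $\varphi,\phi_\eta,K_\eta$. Our estimating function, which is (3) in Case D for $j\ge1$, is

$$(11)\qquad\psi_\eta(x,y)=\varphi(x,y)-\phi_\eta(x)-K_\eta(x)S_\theta(x).$$

Put $\Lambda(x)=\exp\sqrt{|x|}$. Let $\mathcal F$ be the class of functions $\chi$ such that $|\chi|\le\Lambda$ and $|\chi(x)-\chi(y)|\le\Lambda(x)|x-y|^{3/4}$ for $|x-y|\le1$. For a signed measure $\nu$, put $\|\nu\|_{\mathcal F}=\sup_{\chi\in\mathcal F}|\nu[\chi]|$. Let $\mu_n$ be the empirical law of $Y_0,\ldots,Y_{n-1}$.

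(First step: initial estimator.) Put

$$\mathcal C_n(\eta)=\|Q_n[\varphi]-Q_\eta[\varphi]\|+\|\mu_n-\mu_\eta\|_{\mathcal F}.$$

Take the smallest $m\ge M$ for which $\min_{\mathcal P_m}\mathcal C_n\le n^{-1/2}\log n$, and let $\widetilde\eta_n=(\widetilde\theta_n,\widetilde h_n)$ be a measurable minimizer over this $\mathcal P_m$. If there is no such $m$, use any fixed point of the model.

(Second step: efficient estimator.) Put $\alpha_n=1/\log n$, $l=\lceil(\log n)^5\rceil$ and $\widehat Z_i=\sum_{k=1}^l\psi_{\widetilde\eta_n}(Y_{i+k-1},Y_{i+k})$. For $n\ge l$, define $\widehat\theta_n$ and $\widehat I_n$ by (4), with

$$\Psi_n=Q_n[\psi_{\widetilde\eta_n}],\qquad\widehat G_n=\mu_n[K_{\widetilde\eta_n}\dot S_{\widetilde\theta_n}^\top],\qquad\widehat\Sigma_n=\frac1{(n-l+1)l}\sum_{i=0}^{n-l}\widehat Z_i\widehat Z_i^\top.$$

The tuning sequences are chosen to keep the proofs short. We do not address computation.

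From now on, a symbol without a parameter refers to $\eta_0$. We shall see that $Q[\psi]=0$. Following the usual treatment of Markov chains [Greenwood and Wefelmeyer (1995), Kessler, Schick and Wefelmeyer (2001)], we pass to the martingale part

$$(12)\qquad\xi(x,y)=\psi(x,y)+U(y)-U(x),\qquad U=\sum_{k\ge0}P_{k\Delta}\bar\psi,$$

where $\bar\psi(x)=E[\psi(Y_0,Y_1)\mid Y_0=x]$. By Lemma 3.1(iii), $\xi$ satisfies the requirements of Section 2. Put $G=\mu[K\dot S^\top]$ and $\Sigma=Q[\xi\xi^\top]$.

LEMMA 4.1. *Under* A1–A3, *the operator $G$ is injective, and conditions* (i) *and* (ii) *of Theorem 2.1 hold.*

A path $\varepsilon\mapsto\eta_\varepsilon$ through $\eta_0$, lying in some $\mathcal P_m$, is called *regular*, with direction $u$ and score $V$, if $\theta_\varepsilon=\theta_0+\varepsilon u+o(\varepsilon)$ and, for some $r$,

$$\sqrt{p^\varepsilon_\Delta/p_\Delta}=1+\tfrac\varepsilon2V+o(\varepsilon)\ \text{ in }L^2(Q),\qquad\sqrt{\mu_\varepsilon/\mu}=1+\tfrac\varepsilon2r+o(\varepsilon)\ \text{ in }L^2(\mu).$$

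Every such score belongs to $\mathcal H$. The *nuisance tangent space* $\mathcal T$ is the closed linear span of the scores of all regular paths with $u=0$.

LEMMA 4.2. *Assume* A1–A3.

(i) *Every regular path satisfies $Q[\xi V]=Gu$.*

(ii) *There is a linear space of scores of regular paths in which every direction $u\in\mathbb R^d$ occurs, and whose closure contains $\mathcal T$.*

(iii) *The orthogonal complement of $\mathcal T$ in $\mathcal H$ is the closed linear span of $\{\xi_j:j\ge0\}$.*

Let $\dot\ell\in\mathcal H^d$ consist of scores for the $d$ coordinate directions. The *efficient score* $\widetilde\ell$ is its projection onto $\mathcal T^\perp$. By Lemma 4.2, it does not depend on the choice of $\dot\ell$. The *efficient information* is

$$I_\Delta=Q[\widetilde\ell\,\widetilde\ell^\top]=\lim_{\alpha\downarrow0}G^\top(\Sigma+\alpha)^{-1}G,$$

where the second equality comes from Lemma 4.2 and the proof of Theorem 2.1. We can now state the main result.

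THEOREM 4.3. *Let $\Delta>0$ be arbitrary, and assume* A1–A3 *in Case* D *or Case* V.

(i) *The matrix $I_\Delta$ is invertible, $\widehat I_n\xrightarrow{p}I_\Delta$, and*

$$\sqrt n(\widehat\theta_n-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^nI_\Delta^{-1}\widetilde\ell(Y_{i-1},Y_i)+o_P(1)\xrightarrow{d}\mathcal N(0,I_\Delta^{-1}).$$

(ii) *The estimator is regular: for every regular path, $\sqrt n(\widehat\theta_n-\theta_{1/\sqrt n})$ has this same limit under $\eta_{1/\sqrt n}$.*

(iii) *The estimator is asymptotically efficient. The limit law of any regular estimator is the convolution of $\mathcal N(0,I_\Delta^{-1})$ with a probability measure. For any estimators $T_n$ and any subconvex loss function $\mathsf L$,*

$$\sup_J\,\liminf_{n\to\infty}\,\max_{\eta_\cdot\in J}\,E_{\eta_{1/\sqrt n}}\mathsf L\big(\sqrt n(T_n-\theta_{1/\sqrt n})\big)\ge\int\mathsf L\,d\mathcal N(0,I_\Delta^{-1}),$$

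*where $J$ ranges over finite sets of regular paths. Equality holds for $T_n=\widehat\theta_n$ when $\mathsf L$ is bounded and continuous.*

EXAMPLE 3 (The cost of not knowing $\sigma$). In Case D, let $S_\theta(x)=-\theta x$, and suppose that the true $\sigma$ is constant. Put $a=e^{-\theta\Delta}$ and $v=\sigma^2(1-a^2)/(2\theta)$. The Gaussian path which varies $\theta$ with $v$ fixed has score $-\Delta a\,x(y-ax)/v$. This function has mean zero under $(\theta,h)$ for every $h$, so it is orthogonal to $\mathcal T$. It is therefore the efficient score, and

$$I_\Delta=\frac{\Delta^2}{e^{2\theta\Delta}-1}.$$

When $\sigma$ is known, the Fisher information is larger by $\frac12(\partial_\theta\log v)^2>0$.

4.3. *Proofs.* Let $|\chi|_{\mathcal F}$ be the smallest $c$ such that $\chi\in c\mathcal F$. For $\ell^2$-valued $\chi$, put $|\chi|_{\mathcal F}^2=\sum_j|\chi_j|_{\mathcal F}^2$. Then $\|\nu[\chi]\|\le|\chi|_{\mathcal F}\|\nu\|_{\mathcal F}$. Expanding $\chi\in\mathcal F$ in the telescoping series of its dyadic step approximations gives

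$$(13)\qquad\|\nu\|_{\mathcal F}\le C\sum_{j\ge0}2^{-3j/4}\sum_{k\in\mathbb Z}\Lambda(k2^{-j})\,\big|\nu\big([k2^{-j},(k+1)2^{-j})\big)\big|.$$

We equip $\mathcal P_m$ with

$$\rho(\eta_1,\eta_2)=\|\theta_1-\theta_2\|+\|\mu_1-\mu_2\|_{\mathcal F}.$$

This is a metric, because $(\theta,\mu)$ determines $h$ by (2).

For $\eta_1,\eta_2\in\mathcal P_m$, write $S_i=S_{\theta_i}$, and form $K^{ij}$ from $\kappa^{ij}$ as before. By (2) and (8),

$$Q_i[\varphi]=\mu_i[\phi^{12}+K^{12}S_i],\qquad i=1,2.$$

In Case D this uses an integration by parts, and the component $j=0$ is the identity $\mu_i[S_i]=\int B_i'\,dx=0$. Taking $\eta_1=\eta_2$ shows that $Q_\eta[\psi_\eta]=0$. Subtraction gives

$$(14)\qquad Q_1[\varphi]-Q_2[\varphi]=(\mu_1-\mu_2)[\phi^{12}+K^{12}S_2]+\mu_1[K^{12}(S_1-S_2)].$$

In particular, $\eta\mapsto Q_\eta[\varphi]$ is Lipschitz on $(\mathcal P_m,\rho)$. We need two auxiliary lemmas.

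LEMMA 4.4. *There is a function $\omega(\rho)=C\exp(-c|\log\rho|^{1/(2+2\gamma)})$ with the following properties. If $\eta_1,\eta_2\in\mathcal P_m$ are at distance $\rho\le1$, then for all $i,j\in\{1,2\}$ and $\theta\in\Theta$:*

(i) $|\phi^{ij}-\phi^{22}|_{\mathcal F}+|K^{ij}-K^{22}|_{\mathcal F}+|(K^{ij}-K^{22})S_\theta|_{\mathcal F}\le\omega(\rho)$;

(ii) $\|Q_1[\psi_{\eta_2}]-\mu_1[K_{\eta_2}(S_1-S_2)]\|\le\rho\,\omega(\rho)$.

PROOF. Let $\Upsilon$ stand for a function of the form $C\exp(C|x|^{1+\gamma})$. Take $\|f\|_{C^2}\le1$ and put $e_t=P^1_tf-P^2_tf$ for $t\le2\Delta$. For $\zeta\in C_b^2$,

$$\mu_1[\zeta e_t]=\{\mu_1[\zeta P^1_tf]-\mu_2[\zeta P^2_tf]\}-(\mu_1-\mu_2)[\zeta P^2_tf].$$

Identity (14) holds for $\zeta\otimes f$ at time $t$, so the right side is bounded by $C\rho\|\zeta\|_{C^2}$.

Let $\zeta\ge0$ be a smooth bump at $x$, of height $1$ and width $\rho^{1/4}$. Then $\|\zeta\|_{C^2}\le C\rho^{-1/2}$ and $\mu_1[\zeta]\ge\rho^{1/4}/\Upsilon(x)$. Since $|e_t'|\le\Pi$, we obtain $|e_t|\le\rho^{1/4}\Upsilon$.

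By Lemma 3.2(i), we also have $|e_t''|+t|\partial_t^2e_t|\le\Pi$. Compare the first derivatives of $e$ with forward difference quotients, using step $\rho^{1/8}$ in space and $\rho^{1/8}\sqrt{t\Delta}$ in time. For $t\le\Delta$ this gives $|e_t'|+t^{1/2}|\partial_te_t|\le\rho^{1/8}\Upsilon$. Hence, for all $f,g$ in the unit ball of $C_b^2$,

$$(15)\qquad|\phi^{ij}-\phi^{22}|+|\kappa^{ij}-\kappa^{22}|\le\rho^{1/8}\Upsilon.$$

Let $\chi$ be any of the three differences in (i), formed for such a pair $f,g$. Then $|\chi|\le\min\{\Pi,\rho^{1/8}\Upsilon\}$ and $|\chi'|\le\Pi$. Splitting at $|x|=c|\log\rho|^{1/(1+\gamma)}$ shows that $|\chi|\le\omega(\rho)\Lambda$. For $|x-y|\le1$,

$$|\chi(x)-\chi(y)|\le\{C\omega(\rho)\Lambda(x)\}^{1/4}\{\Pi(x)|x-y|\}^{3/4}.$$

After changing the constants in $\omega$ and summing over the components, we get (i).

From (14) and $Q_2[\psi_{\eta_2}]=0$,

$$Q_1[\psi_{\eta_2}]=(\mu_1-\mu_2)[\phi^{12}-\phi^{22}+(K^{12}-K^{22})S_2]+\mu_1[K^{12}(S_1-S_2)].$$

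So (ii) follows from (i). □

For $u\in\mathbb R^d$ and a compactly supported $C^1$-function $r$, put $s=u^\top\dot S+rS$. Let $\mathcal R$ be the linear space of those $(u,r)$ for which $\mu[r]=0$ and, in Case D, $\mu[s]=0$. For $(u,r)\in\mathcal R$, define

$$\beta_{u,r}(x)=\frac1{B(x)}\int_{-\infty}^xs\,d\mu\quad\text{in Case D},\qquad\beta_{u,r}=\frac sS\quad\text{in Case V}.$$

This function is bounded, by A1 and Lemma 3.1(i). In both cases, Theorem 3.4(ii) becomes

$$(16)\qquad Q[\varphi\,\mathcal A(r,\beta_{u,r})]=\mu[(\phi+KS)r]+Gu.$$

LEMMA 4.5. *The space $(\mathcal P_m,\rho)$ is compact, and $G$ is injective. If $\eta_0\in\mathcal P_m$, there is a constant $C_0$ such that*

$$\rho(\eta,\eta_0)\le C_0\{\|Q_\eta[\varphi]-Q[\varphi]\|+\|\mu_\eta-\mu\|_{\mathcal F}\}\qquad\forall\eta\in\mathcal P_m.$$

PROOF. From any sequence in $\mathcal P_m$, extract a subsequence along which $\theta_k$ converges and $1/h_k$ (Case D) or $h_k/w$ (Case V) converges weak-* in $L^\infty$. The limits define a point $\eta\in\mathcal P_m$. The functions $\int_0^xb_k/\sigma_k^2$ converge locally uniformly. By the formula for the invariant density and Lemma 3.1(i), the invariant mass of every interval converges to its value under $\eta$. Dominated convergence in (13) now proves compactness.

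Suppose that $Gu=0$. The component $j=0$ shows that $(u,0)\in\mathcal R$. By (16), $\mathcal A(0,\beta_{u,0})=0$, so $\beta_{u,0}=0$ by Theorem 3.4(iv). Thus $u^\top\dot S=0$, and $u=0$ by A3.

Suppose next that $Q_\eta[\varphi]=Q[\varphi]$. Then the two diffusions have the same $\mu$ and the same self-adjoint operator $P_\Delta$. As observed by Hansen and Scheinkman (1995), they have the same generator $\Delta^{-1}\log P_\Delta$. So they have the same Dirichlet form and the same $B$. By (2) and A3, $\eta=\eta_0$.

If the inequality fails, there are $\eta_k$ for which the expression in braces is $o(\|\theta_k-\theta_0\|)$. By compactness and the previous paragraph, $\rho(\eta_k,\eta_0)\to0$. Apply (14) and Lemma 4.4(i) to the pair $(\eta_0,\eta_k)$. This gives $G(\theta_k-\theta_0)=o(\|\theta_k-\theta_0\|)$, which contradicts injectivity. □

Since $\mathcal C_n$ is continuous on the compact metric space $\mathcal P_m$, the measurable minimizer in the first step exists.

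PROOF OF LEMMA 4.1. Injectivity was shown in Lemma 4.5. Let $Z_i$ be a fixed Hilbert-valued function of $(Y_i,\ldots,Y_{i+k})$. By Lemma 3.1(iii),

$$(17)\qquad E\Big\|\frac1n\sum_{i=0}^{n-1}(Z_i-EZ_i)\Big\|^2\le\frac{C(k+1)}n\,E\|Z_0\|^2.$$

Applying this to indicators in (13), we find that

$$E\|\mu_n-\mu\|_{\mathcal F}\le Cn^{-1/2}\sum_{j\ge0}2^{-3j/4}2^{j/2}=O(n^{-1/2}).$$

Together with (17) for $\varphi$, this gives $\mathcal C_n(\eta_0)=O_P(n^{-1/2})$. Fix $m$ with $\eta_0\in\mathcal P_m$. With probability tending to one, $\widetilde\eta_n\in\mathcal P_m$ and, by Lemma 4.5,

$$\rho(\widetilde\eta_n,\eta_0)\le\rho_n:=2C_0n^{-1/2}\log n.$$

We work on this event. Note that $\omega_n=\omega(\rho_n)$ tends to zero faster than every power of $1/\log n$.

Let a tilde indicate evaluation at $\widetilde\eta_n$, and put $\chi=\widetilde\phi-\phi+(\widetilde K-K)S$. Then

$$\Psi_n=Q_n[\psi]-(\mu_n-\mu)[\chi]-\mu[\chi]-\mu_n[\widetilde K(\widetilde S-S)].$$

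By (12), the first term is $Q_n[\xi]+O_P(n^{-1})$. By Lemma 4.4(i), the second is $O_P(\omega_nn^{-1/2})$. The third equals $Q[\widetilde\psi]-\mu[\widetilde K(S-\widetilde S)]$, whose norm is at most $\rho_n\omega_n$ by Lemma 4.4(ii). By A1, the last term is $-\widehat G_n(\widetilde\theta_n-\theta_0)+O_P(\rho_n^2)$. This proves condition (i).

Lemma 4.4(i), A1 and (17) give $\|\widehat G_n-G\|=O_P(\omega_n+\rho_n)$. We also have $\|\widetilde\psi-\psi\|(x,y)\le C(\omega_n+\rho_n)\Lambda(x)$ and $\|\psi\|(x,y)\le C\Lambda(x)$. So replacing $\widetilde\psi$ by $\psi$ changes $\widehat\Sigma_n$ by $O_P(l(\omega_n+\rho_n))$. By (17), applied in the Hilbert–Schmidt norm, the resulting operator is within $O_P(l^{3/2}n^{-1/2})$ of its mean. By (12), this mean is $\Sigma+O(l^{-1/2})$. All these errors are $o_P(\alpha_n^2)$, which proves condition (ii). □

PROOF OF LEMMA 4.2. Let $V\in\mathcal H$ and $r\in L^2(\mu)$, and put $\bar V(x,y)=V(x,y)+r(x)$. If both marginals of $\bar V\,dQ$ equal $r\,d\mu$, then the terms containing $U$ in (12) cancel, and

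$$(18)\qquad Q[\xi V]=Q[\xi\bar V]=Q[\psi\bar V].$$

*Step 1: proof of* (i). Along a regular path, $Q_\varepsilon$ is differentiable in quadratic mean with score $\bar V$. Both marginals of $Q_\varepsilon$ are $\mu_\varepsilon$, so (18) applies. Since the moments of $\psi$ are bounded over $\mathcal P_m$,

$$Q_\varepsilon[\psi_j]=\varepsilon Q[\psi_j\bar V]+o(\varepsilon).$$

By the Cauchy–Schwarz inequality, $\|\mu_\varepsilon-\mu\|_{\mathcal F}\le\int\Lambda|\mu_\varepsilon-\mu|\,dx=O(\varepsilon)$. Lemma 4.4(ii), applied to $(\eta_\varepsilon,\eta_0)$, gives $Q_\varepsilon[\psi]=\varepsilon Gu+o(\varepsilon)$. This proves (i). In particular, $\mathcal T$ is orthogonal to every $\xi_j$.

*Step 2: construction of paths.* Let $(u,r)\in\mathcal R$ and $\theta_\varepsilon=\theta_0+\varepsilon u$. In Case V, put $\mu_\varepsilon=(1+\varepsilon r)\mu$ and $B_\varepsilon=S_{\theta_\varepsilon}\mu_\varepsilon/2$.

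In Case D, the function $S$ is not constant. So there is a compactly supported $C^1$-function $e$ with $\mu[e]=0$ and $\mu[eS]=1$. This shows that every $u$ occurs in $\mathcal R$, which is obvious in Case V. Put

$$\mu_\varepsilon=(1+\varepsilon r+c_\varepsilon e)\mu,\qquad c_\varepsilon=-\frac{\mu[(1+\varepsilon r)S_{\theta_\varepsilon}]}{\mu[eS_{\theta_\varepsilon}]},\qquad B_\varepsilon(x)=\int_{-\infty}^xS_{\theta_\varepsilon}\,d\mu_\varepsilon.$$

Then $\mu_\varepsilon[S_{\theta_\varepsilon}]=0$ and $c_\varepsilon=O(\varepsilon^2)$.

In both cases, $\varepsilon\mapsto(\mu_\varepsilon/\mu,B_\varepsilon/B)$ is continuously differentiable in the uniform norm, by A1 and Lemma 3.1(i). Its derivative at zero is $(r,\beta_{u,r})$. The coefficients $\sigma_\varepsilon^2=2B_\varepsilon/\mu_\varepsilon$ and $b_\varepsilon=B_\varepsilon'/\mu_\varepsilon$ satisfy

$$\|\sigma_\varepsilon^2-\sigma^2\|_\infty+\|(b_\varepsilon-b)/w\|_\infty=O(\varepsilon).$$

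For small $\varepsilon$ they define a point $\eta_\varepsilon\in\mathcal P_{2m}$ with invariant density $\mu_\varepsilon$.

*Step 3: these paths are regular.* We use the analytic perturbation of forms [Kato (1966), Chapter VII]. Let $z$ run over the contour $\{1+te^{\pm2\pi i/3}:t\ge0\}$. Give $\mathcal V$ the norm $(|z|\,\|v\|_\mu^2+\int B|v'|^2\,dx)^{1/2}$, and define $T_\varepsilon(z):\mathcal V\to\mathcal V^*$ by

$$T_\varepsilon(z)v=z\mu_\varepsilon v-(B_\varepsilon v')'.$$

Since $|\arg z|\le2\pi/3$, the Lax–Milgram theorem gives $\|T_0(z)^{-1}\|\le2$. Also,

$$\|T_\varepsilon(z)-T_0(z)\|\le\|\mu_\varepsilon/\mu-1\|_\infty+\|B_\varepsilon/B-1\|_\infty.$$

The Dirac masses $\delta_x$ are bounded in $\mathcal V^*$, uniformly in $z$ and locally uniformly in $x$. The resolvent formula for the semigroup reads

$$k^\varepsilon_\Delta(x,y)=\frac1{2\pi i}\int e^{z\Delta}\,\big(T_\varepsilon(z)^{-1}\delta_y\big)(x)\,dz.$$

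By the Neumann series, $k^\varepsilon_\Delta$ is continuously differentiable in $\varepsilon$, locally uniformly in $(x,y)$. The same is then true of $q_\varepsilon/q_0$, where $q_\varepsilon(x,y)=\mu_\varepsilon(x)\mu_\varepsilon(y)k^\varepsilon_\Delta(x,y)$ is the density of $Q_\varepsilon$.

To identify the derivative, apply (8) to two nearby points of the path, with $f,g\in C_c^\infty$, and take difference quotients. By (15), dominated convergence and Theorem 3.4(ii),

$$\partial_\varepsilon\log q_\varepsilon=\mathcal A_\varepsilon(\partial_\varepsilon\log\mu_\varepsilon,\partial_\varepsilon\log B_\varepsilon),$$

where $\mathcal A_\varepsilon$ is the score operator at $\eta_\varepsilon$. Let $D$ be the complement of $[-R,R]^2$. By Theorem 3.4(i),

$$\int_D\frac{(\sqrt{q_\varepsilon}-\sqrt{q_0})^2}{\varepsilon^2}\,dx\,dy\le\sup_{|t|\le|\varepsilon|}\frac14\int_D(\partial_t\log q_t)^2q_t\,dx\,dy\le\frac C{R^2}.$$

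Together with locally uniform differentiability, this shows that $Q_\varepsilon$ is differentiable in quadratic mean. Since $\mu_\varepsilon/\mu$ is differentiable in the uniform norm, the path is regular. Its score is

$$V_{u,r}(x,y)=\mathcal A(r,\beta_{u,r})(x,y)-r(x),$$

which is linear in $(u,r)$.

*Step 4: completeness.* We first check that $\|\beta_{0,r}\|_\mu\le C\|r\|_\mu$. In Case V, $\beta_{0,r}=r$. In Case D, let $g$ be bounded with compact support, and put $\zeta(x)=\int_0^x2g/\sigma^2$. Integration by parts and Lemma 3.1(ii) give

$$|\mu[g\beta_{0,r}]|=|\mu[\zeta Sr]|\le C\|w\zeta\|_\mu\|r\|_\mu\le C\|g\|_\mu\|r\|_\mu.$$

Now let $V\in\mathcal H$ be orthogonal to every $\xi_j$. Put $V^*(y)=E[V(Y_0,Y_1)\mid Y_1=y]$ and $r=\sum_{k\ge0}P_{k\Delta}V^*$. Then $r\in L^2(\mu)$, $\mu[r]=0$ and $r=V^*+P_\Delta r$. By reversibility, both marginals of $\bar V\,dQ$ equal $r\,d\mu$. So (18) yields

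$$Q[\varphi\bar V]=\mu[(\phi+KS)r].$$

In Case D, the component $j=0$ says that $\mu[Sr]=0$. Thus $r$ satisfies the linear constraints defining $\mathcal R$. There are at most two of them, and they are continuous on $L^2(\mu)$. Hence we can choose $(0,r_k)\in\mathcal R$ with $r_k\to r$ in $L^2(\mu)$.

By Theorem 3.4(iii), $\mathcal A(r_k,\beta_{0,r_k})$ converges in $L^2(Q)$. By (16), its limit has the same integral as $\bar V$ against every $\varphi_j$, so the limit is $\bar V$. Consequently $V=\lim_kV_{0,r_k}\in\mathcal T$. With Step 1, this proves (iii). It also proves (ii) for the space $\{V_{u,r}:(u,r)\in\mathcal R\}$. □

PROOF OF THEOREM 4.3. By Lemma 4.2, $G=Q[\xi\dot\ell^\top]$ and $\mathcal T^\perp=\mathcal X$. So (i) follows from Theorem 2.1 and Lemma 4.1.

Take a regular path. With $\varepsilon=n^{-1/2}$, put $D_{ni}=2(\sqrt{p^\varepsilon_\Delta/p_\Delta}-1)(Y_{i-1},Y_i)$. Then

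$$E\big(\sqrt nD_{ni}-V(Y_{i-1},Y_i)\big)^2\to0,\qquad E[D_{ni}\mid Y_{i-1}]=-\tfrac14E[D_{ni}^2\mid Y_{i-1}].$$

Orthogonality of martingale differences and the ergodic theorem give

$$\sum_iD_{ni}=\sqrt n\,Q_n[V]-\tfrac14Q[V^2]+o_P(1),\qquad\sum_iD_{ni}^2\xrightarrow{p}Q[V^2].$$

Moreover, $\max_i|D_{ni}|\xrightarrow{p}0$ and $(\mu_\varepsilon/\mu)(Y_0)\xrightarrow{p}1$. Expanding $2\log(1+D_{ni}/2)$, we find that the log-likelihood ratio of the sample is

$$\sqrt n\,Q_n[V]-\tfrac12Q[V^2]+o_P(1).$$

By Lemma 4.2, $V-u^\top\dot\ell\in\mathcal T$, and hence $u=Q[I_\Delta^{-1}\widetilde\ell\,V]$. Le Cam's third lemma now gives (ii).

The local experiments indexed by the linear space in Lemma 4.2(ii) are therefore asymptotically normal, with the inner product of $L^2(Q)$. The derivative of the parameter is the continuous linear map $V\mapsto Q[I_\Delta^{-1}\widetilde\ell\,V]$, and the components of $I_\Delta^{-1}\widetilde\ell$ lie in the closure of that space. Under these hypotheses, the convolution and local asymptotic minimax theorems hold with the Gaussian law whose covariance is that of $I_\Delta^{-1}\widetilde\ell$, namely $I_\Delta^{-1}$ [van der Vaart and Wellner (1996), Theorems 3.11.2 and 3.11.5]. This gives the lower bounds in (iii). Their attainment follows from (ii). □
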